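\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\ZZ}{\mathcal Z}
\renewcommand{\H}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Super-KMS Functionals and Ramond Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

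\begin{abstract}
We show that every irreducible Ramond representation of a graded-local conformal net gives rise to functionals with the super-KMS property for translations. For superconformal nets the natural superderivation is always densely defined, and Ramond ground states give supersymmetric functionals. For completely rational nets with finite-dimensional energy levels we prove a complete classification. In particular, such a superconformal net has a super-KMS functional if and only if it has a Ramond ground state. This settles the existence problem for the super-Virasoro nets at every central charge.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The KMS states of chiral conformal nets over $\R$ with respect to translations were studied in \cite{CLTW1,CLTW2}. Every net has the geometric KMS state, and a completely rational net has no other. A graded version of the KMS condition arose in connection with supersymmetry and cyclic cohomology \cite{JLW,Kas}. Buchholz and Longo showed that in a local theory over $\R$ its solutions cannot be bounded \cite{BL}. Buchholz and Grundling then found a locally bounded solution for the supersymmetric free field \cite{BG}.

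Hillier \cite{Hil} defined super-KMS (sKMS) functionals for nets of von Neumann algebras. He constructed one for the supersymmetric free field net and studied its uniqueness among regular quasi-free product functionals. By restriction he obtained functionals on the super-Virasoro nets with $c\ge3/2$, leaving open both the growth condition and the density of the domain of the superderivation. These examples all come from free fields, and we know of no later ones. A classification was considered out of reach, even for ungraded completely rational nets \cite[Rem.~2.5]{Hil}. Three questions therefore remain:
\begin{itemize}
\item[(1)] Is the superderivation of a superconformal net densely defined?
\item[(2)] Which superconformal nets have an sKMS functional?
\item[(3)] What are all the sKMS functionals of a given net?
\end{itemize}

Section \ref{sec:gen} answers the first question affirmatively for all superconformal nets. In Section \ref{sec:ex} we construct functionals from any irreducible Ramond representation, without assuming rationality or finite index (Theorem \ref{th:ex}). If $h$ is the lowest weight, their norm on an interval of length $\ell$ is at most $e^{2\pi h\ell}$. If $h=c/24$, they satisfy all the axioms of \cite{Hil}.

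Section \ref{sec:class} proves the converse for completely rational nets whose sectors have finite-dimensional energy levels (Theorem \ref{th:class}). The solutions of the sKMS condition are in bijection with the even linear functionals on
\[
\bigoplus_{\pi\text{ Ramond}}B(\H^0_\pi),
\]
where $\H_\pi^0$ is the lowest weight space of $\pi$. No regularity is assumed beyond the definition in \cite{Hil}. The theorem also classifies the unbounded KMS functionals of local nets that obey the same growth conditions.

Section \ref{sec:models} treats models. The super-Virasoro net has an sKMS functional precisely if $c\ge3/2$, or $c=\frac32(1-\frac8{m(m+2)})$ with $m$ even. In the second case the functional is unique. For the free field with one component we remove the regularity assumptions from Hillier's uniqueness theorem. With two or more components uniqueness turns out to fail.

We do not classify sKMS functionals of general non-rational nets. In particular, uniqueness for the super-Virasoro nets with $c\ge 3/2$ remains open. Nor do we know whether our finite-dimensionality hypothesis follows from complete rationality.

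Several ideas are borrowed. The construction combines an identity of Schroer and Wiesbrock, proved in \cite{BDL}, with the interpretation of charged dilations as relative modular groups \cite{Lon}. The direct sum above is the analogue of Zhu's algebra \cite{Zhu}. Our observables at imaginary times resemble the worm insertions of Henriques and Tener \cite{HT1}, whose trace-class theorem \cite{HT2} we use. Regularization by resolvents comes from \cite{CHKL}, and the treatment of temperature profiles by diffeomorphisms appears in \cite{GLM}.

The approximation theorem behind the classification is proved in Appendix \ref{app:A}. The remaining technical proofs are in Appendix \ref{app:B}.

\section{General aspects}\label{sec:gen}

\subsection*{Preliminaries and notation}

Let $\A_S$ be a graded-local conformal net over $S^1=\R\cup\{\infty\}$, as in \cite[Def.~2.1]{CHL}. It acts on $\H$ with vacuum $\Omega$ and grading $\gamma=\Ad\Gamma$, which may be trivial. We write $x_+$ for the even part of $x$. Scalar products are linear in the second argument.

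By diffeomorphism covariance, the map $t\mapsto p=e^{2\pi t}$ identifies the net $\A$ over $\R$ with the restriction of $\A_S$ to $\R_+$ \cite[Sec.~2.8]{CLTW1}. We use this identification throughout and set
\[
\A(a,b)=\A_S((e^{2\pi a},e^{2\pi b})),\quad \A_r=\A(-r,r),\quad \A_c=\bigcup_r\A_r,\quad M=\A_S(\R_+).
\]
Translations become $\alpha_t=\Ad D_t$, where $D_t$ implements $p\mapsto e^{2\pi t}p$. By the Bisognano--Wichmann property $D_t=\Delta^{-it}$, with $\Delta$ the modular operator of $(M,\Omega)$. So the vacuum state $\omega$ is a KMS state on $M$. It is the geometric KMS state.

A \emph{general representation} is a locally normal representation $\pi$ of the double covering net, on a separable space $\H_\pi$, which restricts to a representation of the even subnet $\A_S^\gamma$ \cite[Sec.~4.3]{CKL}. Suppose $\pi$ is irreducible. Its restrictions to the two lifts of an interval either agree (the \emph{Neveu--Schwarz} case) or differ by $\gamma$ (the \emph{Ramond} case). For trivial grading we count every $\pi$ as Ramond. We fix a lift of $\R_+$, and lift accordingly any interval that meets $\R_+$ in a connected set.

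Such a $\pi$ is M\"obius covariant with positive energy \cite[Sec.~2]{CHL}. The operator $e^{4\pi iL_0}$ is scalar, and in the Ramond case so is $e^{2\pi iL_0}$. We write $P_\lambda$ for the eigenprojections of $L_0$, $h_\pi$ for its lowest eigenvalue and $\H^0_\pi=P_{h_\pi}\H_\pi$. The symbols $D_t$, $L_0$ etc.\ are used in every representation.

We need the following standard form of the Reeh--Schlieder argument.
\begin{itemize}
\item[(RS)] Let $\pi$ be a finite sum of irreducible general representations and let the $v_i$ be analytic vectors for $L_0$. If a finite sum $\sum_i\la w_i,\pi(\cdot)v_i\ra$ vanishes on one local algebra, then $\sum_i\la w_i,\cdot\,v_i\ra$ vanishes on $\pi(\A_S)''$.
\end{itemize}
Indeed, if the factors of a product are rotated by angles $t_1,\dots,t_n$, the result is the boundary value of a function holomorphic for $0<\Im t_1<\dots<\Im t_n<\varepsilon$.

\subsection*{Super-KMS functionals}

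We recall \cite[Def.~2.1]{Hil}. Let $\delta$ be a superderivation.

\begin{definition}
An \emph{sKMS functional} is a linear functional $\phi$ on a unital *-subalgebra of the quasi-local algebra such that:
\begin{itemize}
\item[$(S_0)$] $\phi$ is hermitian, and $\dom\phi$ is $\alpha$-$\gamma$-invariant and meets each local algebra in a $\sigma$-weakly dense set.
\item[$(S_1)$] $\phi$ extends normally to each local algebra.
\item[$(S_2)$] For $x,y\in\dom\phi$ there is a polynomially bounded continuous function $F_{x,y}$ on $\{0\le\Im z\le1\}$, holomorphic inside, with
\[
F_{x,y}(t)=\phi(x\alpha_t(y)),\qquad F_{x,y}(t+i)=\phi(\alpha_t(y)\gamma(x)).
\]
\item[$(S_3)$] $\phi(1)=1$.
\item[$(S_4)$] $\phi\circ\delta=0$ on the local elements of $\dom\delta$.
\item[$(S_5)$] $\phi(x\delta^2(y)z)=-i\frac{d}{dt}\phi(x\alpha_t(y)z)|_{t=0}$ for local $x,z$ and local $y\in\dom\delta^2$.
\item[$(S_6)$] $\|\phi|_{\A_r}\|\le Ce^{Cr^2}$ for some constant $C$.
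\end{itemize}
Let $\K(\A)$ be the complex vector space of functionals on $\A_c$ satisfying $(S_1)$, $(S_2)$ and $(S_6)$.
\end{definition}

We identify functionals that have the same normal extensions to the local algebras.

\begin{lemma}\label{lem:bdd}
Every sKMS functional defines an element of $\K(\A)$. Every $\phi\in\K(\A)$ is even and translation invariant, and for homogeneous $x,y\in\A_r$,
\begin{equation}\label{eq:Fbound}
\sup|F_{x,y}|\le\|\phi|_{\A_{3r}}\|\,\|x\|\,\|y\|.
\end{equation}
\end{lemma}

\begin{proof}
The function $F_{x,1}$ is constant, so $\phi$ is even. The function $F_{1,y}$ extends to a periodic entire function of polynomial growth, so $\phi$ is invariant.

Let $x,y\in\dom\phi\cap\A_r$ have the same parity. By graded locality $F_{x,y}(t+i)=F_{x,y}(t)$ for $|t|\ge2r$. So $F_{x,y}$ is a holomorphic function of $e^{2\pi z}$ on the Riemann sphere minus a slit; the singularities at $0$ and $\infty$ are removable by polynomial growth. The maximum principle bounds it by its boundary values for $|t|\le2r$, which gives \eqref{eq:Fbound}.

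Approximate arbitrary homogeneous $x,y\in\A_r$ boundedly and *-strongly, using Kaplansky's theorem. The boundary values converge uniformly for $|t|\le 2r$, so the functions converge uniformly on the strip.
\end{proof}

\subsection*{The superderivation}

Let $\A$ be superconformal with central charge $c$. The super-Virasoro fields $L(f)$, $G(f)$, $f\in C_c^\infty(\R)$, obey linear energy bounds, and on smooth vectors
\begin{equation}\label{eq:svir}
[L(f),G(g)]=iG(fg'-\tfrac12f'g),\quad G(f)G(g)+G(g)G(f)=2L(fg)+\mathrm{const}.
\end{equation}
For $x\in\A(I)$ we regard $[G(\chi),x]=G(\chi)x-\gamma(x)G(\chi)$ as a form on $\dom L_0^2$. If $\chi=1$ near $\bar I$, this form does not depend on $\chi$. Let $\dom\delta\subset\A_c$ consist of all $x$ for which it is bounded, and let $\delta(x)$ be the corresponding operator.

This is the maximal superderivation of \cite[Lem.~3.3]{Hil}. It is odd, commutes with $\alpha$, and satisfies the graded Leibniz rule and $\delta(x^*)=\gamma(\delta(x)^*)$. Its restriction $\delta_I$ to $\A(I)$ is $\sigma$-weakly closed, with values in $\A(I)$ \cite[Prop.~2.1, Sec.~5]{CHKL}. The remaining axioms of a superderivation in \cite{Hil} concern density.

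\begin{proposition}\label{prop:delta}
Let $\A$ be any superconformal net.
\begin{itemize}
\item[(1)] $\bigcap_n\dom\delta_I^n$ is $\sigma$-weakly dense in $\A(I)$, and $\delta^2(y)=-i\frac d{dt}\alpha_t(y)|_{t=0}$ on $\dom\delta^2$. Thus $(S_5)$ holds for every locally normal functional.
\item[(2)] Let $x\in\dom\delta\cap\A(I_0)$ and $\bar I_0\subset I$. There are $x_\lambda\in\dom\delta_I$ with $x_\lambda\to x$ and $\delta(x_\lambda)\to\delta(x)$ $\sigma$-weakly, such that $[G(\chi),x_\lambda]$ is bounded for every complex test function $\chi$ and is norm continuous in $\chi|_I\in C^2$.
\end{itemize}
\end{proposition}

The proof is in Appendix \ref{app:B}.

\section{Super-KMS functionals from representations}\label{sec:ex}

\subsection*{Radial operators}

Fix an irreducible general representation $\pi$, and put $K_a=(-e^{2\pi a},e^{2\pi a})$. Let $\Delta_a=D_a\Delta_0D_{-a}$ be the positive operator on $\H_\pi$ such that $\Delta_a^{-is}$ implements the dilations of $K_a$, normalized as in the Bisognano--Wichmann property. We use two facts about positive-energy representations of the universal cover of the M\"obius group.
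\begin{itemize}
\item[(M1)] If $a\le b$, then $\|\Delta_b^{1/2}\eta\|\le\|\Delta_a^{1/2}\eta\|$ on $\dom\Delta_a^{1/2}$. For $s\ge0$, the closure of $\Delta_0^{1/4}D_{-s}\Delta_0^{-1/4}$ is $e^{-2\pi sL_0}$ \cite[Cor.~2.2, Th.~2.3, App.~A]{BDL}.
\item[(M2)] For a finite-energy vector $v$, the map $g\mapsto U_\pi(g)v$ continues analytically along every path of complex M\"obius transformations with $\Im g(i)>0$. Its values are analytic vectors.
\end{itemize}
For (M2), write $g$ as a product of exponentials of $L_{-1}$, $L_0$, $L_1$, and note that $e^{zL_{-1}}v$ converges for $|z|<1$. The operator $\Delta_0^\theta$ corresponds to the transformation $i\tan\pi s\mapsto i\tan\pi(s+\theta)$.

For an interval $K$, let $\V(K)$ be the set of bounded maps $V:\H\to\H_\pi$ with $Vy=\pi(y)V$ for all $y\in\A_S(K)$. The group $\Delta_a^{-it}$ implements the modular group of the vacuum on $\pi(\A_S(K_a'))$. By Connes' theorem \cite[Th.~13]{Con}, $\Delta_a$ is therefore the spatial derivative of a normal semifinite faithful weight $\psi_a$ on $\pi(\A_S(K_a'))'$. This means that
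\begin{equation}\label{eq:connes}
\|\Delta_a^{1/2}V\Omega\|^2=\psi_a(VV^*)\in[0,\infty],\qquad V\in\V(K_a'),
\end{equation}
and that the vectors $V\Omega$ for which this is finite form a core for $\Delta_a^{1/2}$.

\begin{proposition}\label{prop:hat}
For homogeneous $x\in\A(a,b)$, the operator
\[
\hat x_{b,a}=\Delta_0^{1/4}D_{-b}\,\pi(x)\,D_a\Delta_0^{-1/4}
\]
is defined on $\dom\Delta_0^{-1/4}$ and has norm at most $\|x\|$.
\end{proposition}

\begin{proof}
Put $\tilde x=x$ if $x$ is even and $\tilde x=x\Gamma$ if $x$ is odd. Then $\tilde x$ commutes with $\A_S(K_b')$. For $V\in\V(K_a')$ we have $\pi(x)V\Omega=V\tilde x\Omega$ and $V\tilde x\in\V(K_b')$. By \eqref{eq:connes} and (M1),
\[
\|\Delta_b^{1/2}\pi(x)V\Omega\|^2=\psi_b(V\tilde x\tilde x^*V^*)\le\|x\|^2\psi_b(VV^*)\le\|x\|^2\|\Delta_a^{1/2}V\Omega\|^2 .
\]
This inequality extends to $\dom\Delta_a^{1/2}$. Since also $\|\pi(x)\|\le\|x\|$, the Heinz--Kato inequality gives $\|\Delta_b^{1/4}\pi(x)\eta\|\le\|x\|\,\|\Delta_a^{1/4}\eta\|$ on $\dom\Delta_a^{1/4}$.
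\end{proof}

We extend $\hat x_{b,a}$ by continuity, and to all $x$ by linearity. For $\xi\in\dom\Delta_b^{-1/4}$ and $\eta\in\dom\Delta_a^{1/4}$,
\begin{equation}\label{eq:pair}
\la\xi,\pi(x)\eta\ra=\la\hat\xi,\hat x_{b,a}\hat\eta\ra,\qquad \hat\xi=\Delta_0^{-1/4}D_{-b}\xi,\quad\hat\eta=\Delta_0^{1/4}D_{-a}\eta .
\end{equation}
In particular $x\mapsto\hat x_{b,a}$ is normal. For $y\in\A(b,b')$, the definition and (M1) give
\begin{equation}\label{eq:comp}
\hat1_{b,a}=e^{-2\pi(b-a)L_0},\qquad\widehat{yx}_{b',a}=\hat y_{b',b}\,\hat x_{b,a},\qquad\widehat{\alpha_t(x)}_{b+t,a+t}=\hat x_{b,a}.
\end{equation}
Hence the form
\[
Z(x)=Z_\pi(x):=e^{2\pi bL_0}\,\hat x_{b,a}\,e^{-2\pi aL_0}
\]
on finite-energy vectors does not depend on $a$ and $b$. We have $Z(1)=1$ and $Z(\alpha_t(x))=e^{2\pi tL_0}Z(x)e^{-2\pi tL_0}$. Moreover $Z(yx)=Z(y)Z(x)$ if $y$ is localized to the right of $x$.

\begin{lemma}\label{lem:limit}
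For finite-energy vectors $v,w$, uniformly on the unit ball of $\A(a,b)$,
\[
\la w,Z(x)v\ra=\lim_{\theta\uparrow1/4}\la\Delta_0^\theta w,\pi(x)\Delta_0^{-\theta}v\ra .
\]
\end{lemma}

\begin{proof}
For $\theta<1/4$ close to $1/4$, the transformation corresponding to $D_{-a}\Delta_0^{-\theta}$ sends $i$ to $i\tan\pi s$ with $0<s<1/4$. By (M2), $D_{-a}\Delta_0^{-\theta}v\in\dom\Delta_0^{1/4}$, and its image under $\Delta_0^{1/4}$ is continuous in $(a,\theta)$ up to $\theta=1/4$. There the total transformation is a complex rotation about $i$, so the image is $e^{-2\pi aL_0}v$. The branch is fixed by continuity from $a=0$.

Conjugating with the rotation $p\mapsto-1/p$ gives $\Delta_0^{-1/4}D_{-b}\Delta_0^\theta w\to e^{2\pi bL_0}w$. Now use \eqref{eq:pair}.
\end{proof}

\begin{lemma}\label{lem:onto}
Let $\pi_1,\dots,\pi_n$ be irreducible and pairwise inequivalent, and let $Q_j$ project onto a finite-dimensional space of finite-energy vectors of $\pi_j$. Then $x\mapsto\bigoplus_jQ_jZ_{\pi_j}(x)Q_j$ maps $\A_c$ onto $\bigoplus_jB(Q_j\H_{\pi_j})$.
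\end{lemma}

\begin{proof}
Put $\pi=\bigoplus\pi_j$, and suppose that a finite sum $\sum_i\la w_i,Z_\pi(\cdot)v_i\ra$ with finite-energy vectors vanishes on $\A_c$. For $x\in\A_c$, the function
\[
f(\theta)=\sum_i\la\Delta_0^{\bar\theta}w_i,\pi(x)\Delta_0^{-\theta}v_i\ra
\]
is holomorphic for $|\Re\theta|<1/4$. Replacing $\theta$ by $\theta+is$ amounts to applying a M\"obius transformation to $x$. For small real $s$ this keeps $x$ in a fixed $\A_r$.

By Lemma \ref{lem:limit}, $f$ has boundary value zero on a segment. So $f(0)=0$. By (RS), $\sum_i\la w_i,\cdot\,v_i\ra$ vanishes on $\pi(\A_S)''=\bigoplus_jB(\H_{\pi_j})$. The lemma follows by duality.
\end{proof}

\subsection*{The sKMS property}

For finite-energy vectors $v,w$ define a locally normal functional on $\A_c$ by
\[
\phi_{w,v}(x)=\la w,Z(x_+)v\ra .
\]
Put $\epsilon=1$ if $\pi$ is Ramond and $\epsilon=0$ otherwise.

\begin{proposition}\label{prop:KMS}
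For $x,y\in\A_c$, the function $t\mapsto\phi_{w,v}(x\alpha_t(y))$ extends continuously to the strip $0\le\Im z\le1$, holomorphically inside, with value $\phi_{w,v}(\alpha_t(y)\gamma^\epsilon(x))$ at $t+i$. If $v,w\in\H_\pi^0$, the extension is bounded and
\[
\|\phi_{w,v}|_{\A(a,b)}\|\le e^{2\pi h_\pi(b-a)}\|v\|\,\|w\| .
\]
\end{proposition}

\begin{proof}
The norm bound follows from Proposition \ref{prop:hat}. For the rest, we may assume that $x,y\in\A_r$ are contractions of the same parity. Take $b=-a>3r$ and vectors $\hat\xi,\hat\eta\in\H_\pi$, and put
\[
f(t)=\la\hat\xi,\widehat{x\alpha_t(y)}_{b,a}\hat\eta\ra,\qquad|t|\le b-r.
\]
We claim that $f$ extends to the rectangle $[r-b,b-r]+i[0,1]$ with the required upper boundary values and with $|f|\le\|\hat\xi\|\,\|\hat\eta\|$.

Because of this bound, it suffices to treat a dense set of vectors. So let $\hat\xi,\hat\eta$ come, as in \eqref{eq:pair}, from
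\[
\xi=V_1\Omega,\quad V_1\in\V(K_b),\qquad \eta=V_2\Omega,\quad V_2\in\V(K_a').
\]
Let $u$ be the even part of $V_1^*V_2$. It commutes with $\A(a,b)$, and $f(t)=\omega(ux\alpha_t(y))$. The lifts of $K_b$ and $K_a'$ differ by a full turn over the mirror interval $(-e^{2\pi b},-e^{2\pi a})$. Hence $uy'=\gamma^\epsilon(y')u$ for $y'$ localized there.

Consider the holomorphic functions
\begin{align*}
f_+(z)&=\la u^*\Omega,x\Delta^{-iz}y\Omega\ra, && 0\le\Im z\le\tfrac12,\\
f_-(z)&=\la\Delta^{-i\bar z}y^*\Omega,xu\Omega\ra, && -\tfrac12\le\Im z\le0.
\end{align*}
Then $f_+(t)=f(t)$ and $f_-(t)=\omega(u\alpha_t(y)x)$. Let $J$ be the modular conjugation of $(M,\Omega)$ and put $y^\sharp=J\alpha_t(y)^*J\in M'$. We get
\[
f_+(t+\tfrac i2)=\omega(uy^\sharp x),\qquad f_-(t-\tfrac i2)=\omega(y^\sharp ux).
\]
By the Bisognano--Wichmann property, $y^\sharp=y'$ for even $y$ and $y^\sharp=y'\Gamma$ for odd $y$. Here $y'$ is localized in the mirror interval and has the parity of $y$. So the two values agree, up to a sign which is negative exactly if $\epsilon=1$ and $y$ is odd. Thus $f_+(z)$ and $\pm f_-(z-i)$ join to the desired extension.

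For $2r\le\Re z\le b-r$, formula \eqref{eq:comp} and uniqueness of continuation give
\begin{equation}\label{eq:side}
f(z)=\pm\la\hat\xi,e^{-2\pi(b-r-z)L_0}\,\hat y_{r,-r}\,e^{-2\pi(z-2r)L_0}\,\hat x_{r,-r}\,e^{-2\pi(b-r)L_0}\hat\eta\ra .
\end{equation}
A similar formula holds for $\Re z\le-2r$. So $|f|\le\|\hat\xi\|\,\|\hat\eta\|$ on all four sides of the rectangle, and the claim follows.

Now take $\hat\xi=e^{2\pi bL_0}w$ and $\hat\eta=e^{2\pi bL_0}v$, and let $b\to\infty$. If $v,w\in\H^0_\pi$, then \eqref{eq:side} equals
\[
\pm e^{8\pi h_\pi r}\la w,\hat y_{r,-r}\,e^{-2\pi(z-2r)(L_0-h_\pi)}\hat x_{r,-r}v\ra .
\]
This is bounded for $\Re z\ge2r$, and the other end of the strip is symmetric.
\end{proof}

\subsection*{Supersymmetry}

Let $\A$ be superconformal and $\pi$ Ramond. Then $\H_\pi$ carries a unitary representation of the Ramond algebra whose smeared fields $G^\pi(f)$ agree locally with $\pi(G(f))$ \cite[Sec.~2]{CHL}. Its zero mode commutes with $L_0$ and satisfies $G_0^2=L_0-c/24$.

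\begin{proposition}\label{prop:ward}
There is a constant $c_0\ne0$, independent of $\pi$, such that
\[
Z(\delta(x))=c_0\big(G_0Z(x)-Z(\gamma(x))G_0\big),\qquad x\in\dom\delta .
\]
\end{proposition}

\begin{proof}
By normality we may replace $x$ by one of the elements $x_\lambda$ of Proposition \ref{prop:delta}(2). We use the coordinate $p$. There $\delta$ is the graded commutator with $G$ smeared with $\sqrt{2\pi p}$, while $G_0$ is a multiple of $G^\pi(k_0)$, where
\[
k_\theta(p)=\big((1+p^2)\cos2\pi\theta+2ip\sin2\pi\theta\big)^{1/2}.
\]
For $|\Re\theta|<1/4$, the quotient $k_\theta/k_0$ is smooth on the circle and holomorphic in $\theta$.

M\"obius covariance gives $G^\pi(k_\theta)\Delta_0^{-\theta}v=\Delta_0^{-\theta}G^\pi(k_0)v$ for imaginary $\theta$ and finite-energy $v$. By (M2) this holds for $|\Re\theta|<1/4$. So for real $\theta$,
\begin{align*}
\la\Delta_0^\theta w,\pi([G(\chi k_\theta),x])\Delta_0^{-\theta}v\ra
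={}&\la\Delta_0^\theta G^\pi(k_0)w,\pi(x)\Delta_0^{-\theta}v\ra\\
&-\la\Delta_0^\theta w,\pi(\gamma(x))\Delta_0^{-\theta}G^\pi(k_0)v\ra .
\end{align*}
Here $\chi\in C_c^\infty(\R_+)$ equals $1$ near the localization of $x$. As $\theta\uparrow1/4$, we have $\chi k_\theta\to\chi\sqrt{2ip}$ in $C^\infty$. So the commutator converges in norm to a fixed nonzero multiple of $\delta(x)$. Now apply Lemma \ref{lem:limit}.
\end{proof}

We can now prove the existence theorem.

\begin{theorem}\label{th:ex}
Let $\A$ be a graded-local conformal net with an irreducible Ramond representation of lowest weight $h$. Then there is a functional $\phi$ on $\A_c$ satisfying $(S_0)$--$(S_3)$ and $(S_6)$, such that all $F_{x,y}$ are bounded and
\[
\|\phi|_{\A(a,b)}\|\le e^{2\pi h(b-a)} .
\]
If $\A$ is superconformal and $h=c/24$, then $\phi$ also satisfies $(S_4)$ and $(S_5)$ on the maximal domain of $\delta$.
\end{theorem}

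\begin{proof}
For $\psi\in\K(\A)$ put $\psi^*(x)=\overline{\psi(x^*)}$. Then $\psi^*\in\K(\A)$, with sKMS functions $\overline{F_{\gamma(x^*),y^*}(\bar z+i)}$. Choose a unit vector $v\in\H^0_\pi$ and set $\phi=\frac12(\phi_{v,v}+\phi_{v,v}^*)$. The first assertion follows from Proposition \ref{prop:KMS}.

If $h=c/24$, then $G_0v=0$, so $\phi_{v,v}\circ\delta=0$ by Proposition \ref{prop:ward}. The same holds for $\phi^*_{v,v}$, because $\delta(x)^*=\gamma(\delta(x^*))$. Property $(S_5)$ is Proposition \ref{prop:delta}(1).
\end{proof}

\section{Classification for completely rational nets}\label{sec:class}

In this section we assume:
\begin{itemize}
\item[(R)] $\A_S^\gamma$ is completely rational \cite{KLM}, and $L_0$ has finite-dimensional eigenspaces in its irreducible representations.
\end{itemize}
This is implied by the standing assumption of \cite[Sec.~4]{Hil}. According to \cite{OAI}, it holds whenever $\A_S^\gamma$ comes from a simple unitary strongly rational vertex operator algebra.

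Under (R) there are finitely many classes of irreducible general representations. Each irreducible representation of $\A_S^\gamma$ occurs in one of them \cite[Sec.~4.3]{CKL}. Summing over the irreducible Ramond classes, put
\[
\ZZ=\bigoplus_\pi B(\H^0_\pi),\qquad Z^0(x)=\bigoplus_\pi P_{h_\pi}Z_\pi(x)P_{h_\pi}.
\]
By Lemma \ref{lem:onto}, $Z^0:\A_c\to\ZZ$ is onto. The map $\pi\mapsto\pi\gamma$ induces an automorphism $\gamma$ of $\ZZ$ with $Z^0\circ\gamma=\gamma\circ Z^0$. In the superconformal case $G_0\in\ZZ$ and $\gamma(G_0)=-G_0$.

\begin{theorem}\label{th:class}
Assume {\rm (R)}.
\begin{itemize}
\item[(1)] The map $\rho\mapsto\rho\circ Z^0$ is a bijection from the $\gamma$-invariant linear functionals on $\ZZ$ onto $\K(\A)$.
\item[(2)] If $\A$ is superconformal, then $\rho\circ Z^0$ satisfies $(S_4)$ if and only if $\rho(G_0T)=\rho(\gamma(T)G_0)$ for all $T\in\ZZ$.
\item[(3)] If $\A$ is superconformal, it has an sKMS functional if and only if it has an irreducible Ramond representation with $h_\pi=c/24$.
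\end{itemize}
\end{theorem}

For a local net, (1) says that $\K(\A)$ has dimension $\sum_\pi(\dim\H^0_\pi)^2$, with the sum over all sectors.

The main work concerns the local net $\B=\A^\gamma$, and until further notice $M$ and $\omega$ refer to $\B$. We first approximate $\phi\in\K(\B)$ by functionals built from sectors. We then extract the energy levels of these functionals by operations that pass to the limit.

\subsection*{Imaginary times}

The next three results hold for every local conformal net $\B$ and every $\phi\in\K(\B)$. They are proved in Appendix \ref{app:A}. The two lemmas also hold for $\omega$ with $x\in M$, and in that case all values are bounded by the product of the norms. The first is a version of \cite{Ara}.

\begin{lemma}\label{lem:tube}
For $x,y_1,\dots,y_n\in\B_c$, the function $\phi(x\alpha_{t_1}(y_1)\cdots\alpha_{t_n}(y_n))$ extends to the tube $0\le\Im t_1\le\dots\le\Im t_n\le1$. The extension has at most Gaussian growth and is a locally uniform limit of entire functions. It is *-strongly continuous in $x,y_1,\dots,y_n$ on bounded subsets of local algebras, locally uniformly in $t$. Factors at the same height $\Im t$ may be multiplied, and a factor at height $1$ may be moved to height $0$ on the left of $x$.
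\end{lemma}

A \emph{word} is a formal product $R=\alpha_{i\theta_1}(y_1)\cdots\alpha_{i\theta_n}(y_n)$ with $0\le\theta_1\le\dots\le\theta_n\le1$. Lemma \ref{lem:tube} defines $\phi(xR)$. Let $\E_r$ be the set of words, of any length, whose letters $y_k$ are contractions in $\B_r$. Put $\|\psi\|_r=\sup_{R\in\E_r}|\psi(R)|$.

\begin{lemma}\label{lem:unif}
\begin{itemize}
\item[(a)] $\|\phi\|_r\le Ce^{Cr^2}$ for some $C$.
\item[(b)] Let $(x_n)$ be a bounded sequence in a local algebra which commutes with $\B_{r+2}$ and tends to $0$ *-strongly. Then $\|\phi(x_n\,\cdot)\|_r\to0$.
\item[(c)] $\sup_{t\ge0}\|\phi(\alpha_t(y)\,\cdot)\|_r<\infty$ for $y\in\B_c$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{prop:approx}
For every $r$, the functional $\phi$ is a $\|\cdot\|_r$-limit of functionals $\omega(u\,\cdot)$ with $u\in M\cap\B_{r+2}'$.
\end{proposition}

We multiply words localized in disjoint intervals by ordering their letters by height. Suppose $y$ is localized to the right of a word $R$. By locality and Lemma \ref{lem:tube}, $z\mapsto\phi(R\alpha_z(y))$ is holomorphic and $i$-periodic for $\Re z>0$. It has Gaussian growth by (a) and is bounded for real $z\ge 0$ by (c). By the Phragm\'en--Lindel\"of theorem it is bounded. Therefore
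\begin{equation}\label{eq:low}
\int_0^1\phi(R\,\alpha_{is}(y))\,e^{-2\pi ins}\,ds=0,\qquad n\ge1 .
\end{equation}

\subsection*{Charged functionals}

We return to hypothesis (R). Fix $r$, and put
\[
b=-a=r+2,\qquad I_1=(e^{2\pi b},\infty),\qquad I_2=(0,e^{2\pi a}).
\]
A \emph{charged functional} is a functional $\psi=\omega(V_1^*V_2\,\cdot)$ with $V_j\in\V(I_j')$, for some irreducible representation $\pi$ of $\B_S$. The next two lemmas are proved in Appendix \ref{app:B}.

\begin{lemma}\label{lem:blocks}
Every $\phi\in\K(\B)$ lies in the $\|\cdot\|_r$-closed span of the charged functionals. For each charged functional $\psi$ there are $\xi,\eta\in\dom e^{2\pi bL_0}$ in $\H_\pi$ such that $\psi(x)=\la\xi,Z_\pi(x)\eta\ra$ on $\B_r$.
\end{lemma}

Let $0\le g\in C_c^\infty(-r,r)$. The smeared stress-energy tensor $L(g)$ is bounded below \cite{FH}, so we can choose $\Theta=L(g)+\mathrm{const}\ge0$. For $\Re\kappa>0$ and $0<\sigma<1$ put
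\[
Y_\kappa^{n,\sigma}=\prod_{k=1}^n\alpha_{ik\sigma/n}\big(e^{-\sigma\kappa\Theta/n}\big)\in\E_r,\qquad\tau(\kappa)=\int\frac{\kappa g(t)}{1+\kappa g(t)}\,dt .
\]
We write $\operatorname{Lim}$ for $\lim_{\sigma\uparrow1}\lim_{n\to\infty}$.

\begin{lemma}\label{lem:transfer}
There is a holomorphic function $C(\kappa)$ on $\Re\kappa>0$, depending only on $\Theta$ and positive for real $\kappa$, with the following property. Suppose that $\supp g$ and the localizations of $x$ and $y$ lie in $(-r,r)$, in this order and at positive distances. Then for every charged functional $\psi$,
\[
\operatorname{Lim}\psi\big(Y^{n,\sigma}_\kappa\alpha_{is}(x)\alpha_{is'}(y)\big)
=C(\kappa)\big\la\xi,e^{2\pi is'L_0}Z(y)e^{2\pi i(s-s')L_0}Z(x)e^{2\pi(\tau(\kappa)-is)L_0}\eta\big\ra .
\]
\end{lemma}

Since $\Re\tau(\kappa)$ is at most the length of $\supp g$, the right side is a matrix element of a product of bounded operators, by \eqref{eq:comp}.

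\begin{proof}[Proof of Theorem \ref{th:class}]
(a) \emph{Energy projections.} Let $\phi\in\K(\B)$. Fix $x\in\B_c$ with $P_{h_\pi}Z_\pi(x)P_{h_\pi}=0$ for all sectors $\pi$ of $\B_S$. In (a) and (b) we show that $\phi(x)=0$.

The numbers $e^{2\pi ih_\pi}$ are the twists of a modular category \cite{GL,KLM}, hence roots of unity by Vafa's theorem \cite{Eti}. So all eigenvalues of $L_0$ lie in $\Lambda=N^{-1}\mathbb N_0$ for some integer $N$.

Choose $0\le g\le1$, supported to the left of $x$, and close in $L^1$ to the indicator function of an interval of length $2N$. Then $\tau(\kappa)$ is close, on compact sets, to $2N\kappa/(1+\kappa)$. The latter maps the half-plane conformally onto the disc $|\tau-N|<N$. By Rouch\'e's theorem, $\tau$ has a holomorphic inverse $\kappa(\tau)$ near the segment $N+i[-N/2,N/2]$.

Choose $\tau_0>0$ near $N$ so that $C(\kappa(\tau))$ has no zero on $\tau_0+i[-N/2,N/2]$. Let $\mu_\lambda$ be the image under $\kappa(\cdot)$ of the measure $N^{-1}C(\kappa(\tau))^{-1}e^{-2\pi\lambda\tau}|d\tau|$ on this segment. Then
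\[
\int C(\kappa)e^{2\pi\tau(\kappa)\lambda'}d\mu_\lambda(\kappa)=\delta_{\lambda\lambda'}\quad(\lambda,\lambda'\in\Lambda),\qquad\sum_{\lambda\in\Lambda}\|\mu_\lambda\|<\infty .
\]
For $x',y'$ placed as in Lemma \ref{lem:transfer}, and $k\ge0$, define
\[
\psi^{\lambda,k}(x',y')=\int d\mu_\lambda(\kappa)\int_0^1\!\!\int_0^1e^{2\pi ik(s-s')}\operatorname{Lim}\psi\big(Y_\kappa^{n,\sigma}\alpha_{is}(x')\alpha_{is'}(y')\big)\,ds\,ds' .
\]
This is bounded by $\|\mu_\lambda\|\,\|\psi\|_r\|x'\|\,\|y'\|$. By Lemmas \ref{lem:blocks} and \ref{lem:transfer} it is therefore defined for $\psi=\phi$ too, and its value for $\phi$ does not depend on $r$. For a charged functional,
\begin{equation}\label{eq:levels}
\psi^{\lambda,k}(x',y')=\la\xi,P_\lambda Z(y')P_{\lambda-k}Z(x')P_\lambda\eta\ra .
\end{equation}

(b) \emph{The local case.} By \eqref{eq:levels}, charged functionals satisfy
\[
\int_0^1\psi(\alpha_{is}(x))\,ds=\sum_{\lambda}\psi^{\lambda,0}(x,1).
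\]
Both sides are continuous for $\|\cdot\|_r$, and $\phi$ is translation invariant. Hence $\phi(x)=\sum_\lambda\phi^{\lambda,0}(x,1)$.

Fix $\lambda$. The operator $P_\lambda Z_\pi(x)P_\lambda$ vanishes unless $\lambda-h_\pi$ is a positive integer. In that case it is a finite sum of rank-one operators, each of which factors through $\H_\pi^0$. By Lemma \ref{lem:onto} there are finitely many $x_j,y_j\in\B_c$ and integers $k_j\ge1$ such that, in all sectors at once,
\[
P_\lambda Z(x)P_\lambda=\sum_jP_\lambda Z(y_j)P_{\lambda-k_j}Z(x_j)P_\lambda .
\]
Translating $x_j$ or $y_j$ only multiplies a summand by a nonzero scalar. So we may place them as in Lemma \ref{lem:transfer}, after enlarging $r$. By \eqref{eq:levels},
\[
\psi^{\lambda,0}(x,1)=\sum_j\psi^{\lambda,k_j}(x_j,y_j)
\]
for all charged functionals, hence for $\phi$. For $\phi$ the right side vanishes by \eqref{eq:low}. Thus $\phi(x)=0$.

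It follows that every element of $\K(\B)$ is a finite sum of functionals $\phi_{w,v}$, with $v,w$ lowest weight vectors of a sector of $\B_S$.

(c) \emph{The graded case.} Let the grading be nontrivial and $\phi\in\K(\A)$. Apply (b) to $\phi|_{\B_c}$. Since $\phi$ is even, we get $\phi=\phi_R+\phi_{NS}$. The two terms are finite sums of functionals $\phi_{w,v}$ from irreducible Ramond and Neveu--Schwarz representations, respectively. In each summand $v$ and $w$ have equal energy, though not necessarily the lowest one.

By Proposition \ref{prop:KMS}, $\phi_{NS}=\phi-\phi_R$ satisfies the KMS boundary condition both with and without $\gamma$. So $\phi_{NS}(yx)=0$ for odd $x,y$. Such products span a $\sigma$-weakly dense ideal of each factor $\B_r$, whence $\phi_{NS}=0$.

Using $Z_\pi(x_+)=\frac12(Z_\pi(x)+Z_{\pi\gamma}(x))$, we can now write $\phi=\tr(\rho Z(\cdot))$ on the sum of the irreducible Ramond representations. Here $\rho$ has finite rank, preserves each summand and commutes with $L_0$. For large $t$,
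\[
\phi(\alpha_t(y)x)=\sum_{k\in\mathbb Z}e^{2\pi kt}\sum_\lambda\tr\big(\rho P_\lambda Z(y)P_{\lambda-k}Z(x)P_\lambda\big).
\]
The left side is bounded in $t$, so the coefficients with $k\ge1$ vanish.

Let $v,w\in P_\lambda\H_\pi$ with $\lambda>h_\pi$, and let $e\in\H_\pi^0$ be a unit vector. By Lemma \ref{lem:onto} we can arrange $Z(x)=|e\ra\la w|$ and $Z(y)=|v\ra\la e|$ up to any given energy. This gives $\la w,\rho v\ra=0$. So $\phi$ factors through $Z^0$, by a functional that is $\gamma$-invariant because $\phi$ is even.

Conversely, each such functional gives an element of $\K(\A)$ by Proposition \ref{prop:KMS}. Injectivity holds because $Z^0$ is onto. This proves (1).

(d) \emph{Supersymmetry.} The normal map $Z^0$ sends the dense subspace $\dom\delta$ onto the finite-dimensional space $\ZZ$. So (2) follows from Proposition \ref{prop:ward}.

If $h_\pi\ne c/24$ for all Ramond $\pi$, then $G_0$ is invertible in $\ZZ$. Taking $T=G_0^{-1}$ in (2) gives $\rho(1)=-\rho(1)$, which contradicts $(S_3)$. The other direction of (3) is Theorem \ref{th:ex}.
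\end{proof}

The argument in (d) is unchanged if $\delta$ is restricted to a smaller, locally $\sigma$-weakly dense domain.

\section{Model analysis}\label{sec:models}

\subsection*{Supersymmetric free field}

We use the notation of \cite[Sec.~3]{Hil}. The net is generated by Weyl operators $W(f)=e^{iJ(f)}$ and fermions $F(f)$, with $f\in C_c^\infty(\R,\R^d)$, and
\[
\delta(W(f))=-F(f')W(f),\qquad\delta(F(f))=J(f).
\]
The bosonic vacuum tensored with a fermionic Ramond representation has $h=d/16=c/24$. So Theorem \ref{th:ex} provides an sKMS functional $\phi_0$.

\begin{proposition}\label{prop:free}
For $d=1$, $\phi_0$ is the only sKMS functional.
\end{proposition}

\begin{proof}
Let $\phi$ be another one and fix $f$. For polynomials $P$ in the fermions put
\[
\psi(P)=\phi(W(f)P)-\phi(W(f))\phi_0(P).
\]
This functional is even, satisfies the sKMS condition with bounded functions, and vanishes at $1$. We show $\psi=0$ by induction on the degree, in the spirit of \cite{RST}.

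Suppose $\psi$ vanishes in degrees below $n\ge2$. Then $\psi(F(g_1)\cdots F(g_n))$ is alternating. Translating $g_n$ gives a bounded periodic entire function, hence a constant. So the form is translation invariant in each argument, and is therefore a multiple of $\prod_j\int g_j$. Being alternating, it vanishes.

Now put $\chi(s)=\phi(W(sf))$, and let $x=\int k(s)W(sf)\,ds\cdot F(f)$ with $k\in C_c^\infty(\R)$. Then $x\in\dom\delta$ and
\[
0=\phi(\delta(x))=\int\big(ik'(s)-sk(s)\,\phi_0(F(f')F(f))\big)\chi(s)\,ds .
\]
This linear differential equation determines $\chi$ from $\chi(0)=1$. So $\phi=\phi_0$ on all products $W(f)P$, and hence on $\A_c$.
\end{proof}

\begin{remark}
For $d\ge2$ uniqueness fails, even among the quasi-free product functionals of \cite[Th.~3.2, Th.~3.6]{Hil}. Let $\phi$ be the functional constructed there. On $\A(I)$, let $\partial_j$ be the graded commutator with $F(\chi e_j)$, where $\chi=1$ near $\bar I$.

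The $\partial_j$ are odd derivations of $\A_c$ which commute with $\alpha$, anticommute with $\delta$, and have norm $O(\sqrt r)$ on $\A_r$. By the Leibniz rule, $\phi\circ\partial_1\partial_2$ lies in $\K(\A)$ and satisfies $(S_4)$. For real $s$, the functional $\phi+is\,\phi\circ\partial_1\partial_2$ is again a quasi-free product. Its fermionic two-point function differs from that of $\phi$ by
\[
is\Big(\int f_2\int g_1-\int f_1\int g_2\Big).
\]
It is therefore hermitian, and it is an sKMS functional. So the uniqueness statements just cited need the restriction $d=1$.
\end{remark}

\subsection*{Super-Virasoro nets}

The possible central charges are $c\ge3/2$ and $c_m=\frac32\big(1-\frac8{m(m+2)}\big)$ with $m\ge3$.

\begin{theorem}\label{th:svir}
With respect to its densely defined superderivation $\delta$, the super-Virasoro net has
\begin{itemize}
\item[(1)] no sKMS functional if $c=c_m$ with $m$ odd;
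\item[(2)] exactly one if $c=c_m$ with $m$ even;
\item[(3)] at least one if $c\ge3/2$.
\end{itemize}
The functionals in (2) and (3) satisfy all of $(S_0)$--$(S_6)$ on $\A_c$, with bounded $F_{x,y}$.
\end{theorem}

\begin{proof}
For $c=c_m$ the even subnet is a completely rational coset. The irreducible general representations are given by the irreducible unitary positive-energy modules of the Neveu--Schwarz and Ramond algebras \cite{GKO}, \cite[Sec.~6]{CKL}. So (R) holds. The Ramond weights satisfy
\[
h_{p,q}-\frac{c}{24}=\frac{((m+2)p-mq)^2}{8m(m+2)},\qquad1\le p\le m-1,\quad 1\le q\le m+1,\quad p-q\text{ odd}.
\]
This vanishes exactly when $m$ is even and $(p,q)=(m/2,m/2+1)$. Theorem \ref{th:class}(3) gives (1) and the existence in (2).

Each $\H_\pi^0$ is one-dimensional, and $\pi$ is determined by the value of $G_0$ on it. So $\ZZ$ is commutative, and $G_0$ vanishes on exactly one summand when $m$ is even. Let $e$ be any other minimal projection, and apply Theorem \ref{th:class}(2) with $T=G_0^{-1}(e+\gamma(e))$. Together with $\gamma$-invariance this gives $\rho(e)=0$. So $\rho$ is determined by $\rho(1)=1$.

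For $c\ge3/2$, the net embeds locally normally into the free field net with $d=1$, compatibly with $\alpha$ and $\gamma$ \cite[Sec.~3]{Hil}. The embedding sends the odd field to $G(f)+2sF(f')$, where $c=3/2+12s^2$. If $\chi=1$ near $\bar I$, then $F(\chi')$ is bounded and graded-commutes with $\A(I)$. So the embedding intertwines the maximal superderivations, and the restriction of $\phi_0$ proves (3).
\end{proof}

\appendix

\section{An approximation theorem for KMS functionals}\label{app:A}

Here $\B$ is any local conformal net and $\phi\in\K(\B)$.

\begin{proof}[Proof of Lemma \ref{lem:tube}]
Let $f(t)$ be the given function multiplied by $\exp(-A\sum_jt_j^2)$. The vertices of the simplex of heights are $0$ and the vectors $v_k=(0,\dots,0,1,\dots,1)$. By the KMS condition, $f$ continues in each direction $v_k$ up to $\R^n+iv_k$, where its value is given by a cyclic permutation of the factors. By \eqref{eq:Fbound} and $(S_6)$, these continuations have Gaussian decay if $A$ is large.

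Convolve $f$ with a Gaussian approximate identity. The resulting functions $f_\varepsilon$ are entire and bounded on the tube. A shift of contour shows that on $\R^n+iv_k$ they are the convolutions of the continued function, so they converge uniformly there.

By the three-lines theorem, the supremum of a bounded holomorphic function over $\R^n+iv$ is logarithmically convex in $v$. Hence $f_\varepsilon$ converges uniformly on the tube, and the limit is bounded by its supremum over the vertex planes.

Apply this bound to differences. This gives the *-strong continuity, which is clear on the vertex planes. Applied on the faces of the simplex, it gives the last two assertions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unif}]
Fix $x$. Let $N_m(r)$ be the supremum of $|\phi(xR)|$ over the words $R\in\E_r$ with heights in $2^{-m}\mathbb Z$. Thus
\[
N_0(r)=\sup\{|\phi(y'xy)|:\ y,y'\in\B_r\text{ contractions}\}.
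\]
Take a word with heights in $d\mathbb Z$, where $d=2^{-m-1}$. Shift all letters at odd multiples of $d$ by the same complex time $z$, with $|\Im z|\le d$. This gives a holomorphic function of Gaussian growth. At $z=t\pm id$ the shifted letters merge with their neighbours, so its modulus is at most $N_m(r+|t|)$.

Subharmonicity of the logarithm yields
\[
\log N_{m+1}(r)\le\mathbb E\log N_m(r+|t_m|).
\]
Here $t_m$ is the real part of a boundary point of the strip, distributed by harmonic measure at $0$. Since $\Re z^2$ is harmonic, $\mathbb E\,t_m^2=d^2$. Take the $t_m$ independent and put $X=\sum_m|t_m|$, so that $\mathbb EX^2\le1$. Iteration and continuity in the heights give
\begin{equation}\label{eq:dyadic}
\log\|\phi(x\,\cdot)\|_r\le\mathbb E\log N_0(r+X).
\end{equation}

With $x=1$ this proves (a).

In (b), the bound $N_0(s)\le Ce^{Cs^2}$ is uniform in $n$. Moreover $N_0(r+2)\to0$ by normality, and $X\le2$ with probability at least $3/4$. So the right side of \eqref{eq:dyadic} tends to $-\infty$.

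For (c), let $y\in\B_q$. If $t\ge s+q$, then $\alpha_t(y)$ commutes with $\B_s$ and \eqref{eq:Fbound} applies. Otherwise $\alpha_t(y)\in\B_{s+2q}$. In both cases $N_0(s)\le Ce^{Cs^2}$, with $C$ independent of $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
The idea is to stack the density matrices of $\phi$ and $\omega$, and to move a word analytically from one to the other.

(1) \emph{Density matrices.} By the split property \cite{MTW}, there are type I factors $F_0,F$ with
\[
\B_{r+3}\subset F_0\subset\B_{r+4},\qquad\B_{r+5}\subset F\subset\B_{r+6}.
\]
All normal representations of the type III factor $\B_{r+5}$ on separable spaces are equivalent. So we may identify $F$ with $B(\H)$ in such a way that $\B_{r+5}$ becomes the algebra of an arc, parametrized proportionally to the angle.

Then $e^{itH}$ implements $\alpha_t$ on $\B_{r+4}$ for $|t|<1$, where $H$ is a positive multiple of $L_0$. By \cite[Th.~B]{HT2}, $e^{-sH}$ is trace class for all $s>0$.

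For $R\in\E_{r+5}$, define trace-class operators $[R]_\phi$ and $[R]_\omega$ by
\[
\tr(x[R]_\phi)=\phi(xR),\qquad\tr(x[R]_\omega)=\omega(xR),\qquad x\in F .
\]
They are uniformly bounded by Lemma \ref{lem:unif}(a). For a word with heights in $[0,\ell]$, put
\[
[R]_\ell=e^{-\theta_1H}y_1e^{-(\theta_2-\theta_1)H}\cdots y_ne^{-(\ell-\theta_n)H}.
\]
In all three cases a letter at the bottom height is a left factor, and a letter at the top height is a right factor.

(2) \emph{Moving a word.} Fix $A\in F\cap\B_{r+5}'$ and consider
\[
W=e^{-H}\cdot[1]_\phi\cdot A\cdot e^{-4H}\cdot[1]_\omega\cdot e^{-H}.
\]
To the five factors other than $A$ we assign the height intervals
\[
[-1,0],\quad[0,1],\quad[1,5],\quad[5,6],\quad[6,7].
\]
Let $R\in\E_{r+4}$, and let $z=t+is$ lie in the rectangle $Q=\{|t|<1,\ -1<s<6\}$. Translate all letters of $R$ by $t$ and raise their heights by $s$. Insert each letter, as in (1), into the factor to which its new height belongs. Call the result $W(R,z)$.

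A letter at a junction may be assigned to either side, because it commutes with $A$. At most one of the brackets $[\,\cdot\,]_\phi$, $[\,\cdot\,]_\omega$ contains letters at any time, and the other factors are *-strongly continuous in $z$. So $W(R,z)$ is uniformly bounded, weakly continuous, and holomorphic off finitely many horizontal lines. By Morera's theorem it is holomorphic on $Q$.

(3) \emph{A partial trace.} Write $\H=\mathcal L\otimes\mathcal L'$ with $F_0=B(\mathcal L)\otimes1$, and fix a unit vector $f_0\in\mathcal L$. For $R\in\E_r$, consider the map
\[
T:\ f\mapsto[R]_1^*\,(|f\ra\la f_0|\otimes1)\,e^{-H}
\]
from $\mathcal L$ to the Hilbert--Schmidt operators on $\H$.

H\"older's inequality for Schatten quasi-norms gives $\|[R]_1\|_p\le\|e^{-H}\|_p$ for all $p>0$. Truncate both outer factors of $T$ to rank $n$. This approximates $T$ by a map of rank at most $n^2$, with error $O(n^{-q})$ for every $q$, uniformly in $R$. Let $(f_j)_{j\ge1}$ be an orthonormal basis diagonalizing $T^*T$. Then
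\begin{equation}\label{eq:rapid}
\sup_{R\in\E_r}\sum_j\|Tf_j\|^\vartheta<\infty\qquad\text{for every }\vartheta>0 .
\end{equation}

Fix $v,w\in\H$, and put
\[
s_j=|f_j\ra\la f_0|\otimes1,\qquad g_j(z)=\la w,W(s_j^*R\,\alpha_i(s_j),z)\,v\ra .
\]
These functions are uniformly bounded on $Q$. For $2<\Im z<3$ the whole word lies in the factor $e^{-4H}$, and the product contains $e^{-H}s_j^*[R]_1$. So $|g_j|\le C\|Tf_j\|$ there.

By the two-constants theorem, $|g_j|\le C\|Tf_j\|^\vartheta$ on any compact subset of $Q$, where $C$ and $\vartheta>0$ are independent of $j$ and $R$. By \eqref{eq:rapid}, the formula
\[
\Phi(z)(R)=\sum_jg_j(z)
\]
defines a locally bounded, hence holomorphic, map $\Phi:Q\to\ell^\infty(\E_r)$.

(4) \emph{Two values of $\Phi$.} For $m\in M$, the operator $\Pi(m)=\sum_js_jms_j^*$ lies in $M\cap F_0'$ and does not depend on the basis.

At $z=t+5i$ the word lies in $[\,\cdot\,]_\omega$. By normality and the invariance of $\omega$,
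\[
\Phi(t+5i)(R)=\omega\big(\Pi(\alpha_{-t}(|v'\ra\la w'|))\,R\big),
\]
with vectors $v',w'$ independent of $R$. Let $\mathcal S\subset\ell^\infty(\E_r)$ be the closure of $\{\omega(u\,\cdot):u\in M\cap\B_{r+2}'\}$. Then $\Phi$ takes values in $\mathcal S$ on a segment, and therefore on all of $Q$.

At $z=0$ the word lies in $[\,\cdot\,]_\phi$, and we obtain
\[
\phi\big(\Pi(|A\zeta\ra\la e^{-H}w|)\,\cdot\big)\in\mathcal S,\qquad\zeta=e^{-4H}[1]_\omega e^{-H}v .
\]
Choose $v$ with $\zeta\ne0$. By (RS) the vectors $A\zeta$ are dense in $\H$, and so are the vectors $e^{-H}w$. Hence $\phi((1\otimes k)\,\cdot)\in\mathcal S$ for every finite-rank operator $k$ on $\mathcal L'$. Let $k$ run through projections increasing to $1$. Lemma \ref{lem:unif}(b) gives $\phi\in\mathcal S$.
\end{proof}

\section{Some technical proofs}\label{app:B}

\begin{proof}[Proof of Proposition \ref{prop:delta}]
Let $\bar I_0\subset I$. Choose a real $k\in C_c^\infty(I)$ equal to $1$ near $\bar I_0$, and put $N=G(k)^2=L(k^2)+\mathrm{const}$. For real smooth $m$ with $|m|\le1$, relation \eqref{eq:svir} gives
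\[
G(km)^2+G\big(k\sqrt{2-m^2}\big)^2=2N+\mathrm{const},
\]
with a constant controlled by $\|m\|_{C^1}$. By linearity, for all complex $m$ and smooth $\xi$,
\begin{equation}\label{eq:rel}
\|G(km)\xi\|\le C\|m\|_{C^1(I)}\,\|(1+N)^{1/2}\xi\| .
\end{equation}

Put $S_\lambda=i\lambda(N+i\lambda)^{-1}\in\A(I)$. By the linear energy bounds, $S_\lambda$ and $S_\lambda^*$ preserve $\dom L_0^2$ for large $\lambda>0$ \cite[Sec.~4]{CHKL}. By \eqref{eq:rel}, $\|G(km)S_\lambda\|=O(\lambda^{1/2})$, and likewise for $S^*_\lambda$. From \eqref{eq:svir},
\[
[G(\chi),S_\lambda]=\lambda^{-1}S_\lambda\,G\big(k(k\chi'-k'\chi)\big)\,S_\lambda ,
\]
which has norm $O(\lambda^{-1/2})$.

For $x\in\A(I_0)$ put $x_\lambda=S_\lambda xS_\lambda$. Graded locality gives $[G(\chi),x]=[G(k\chi),x]$, so
\[
[G(\chi),x_\lambda]=[G(\chi),S_\lambda]xS_\lambda+S_\lambda[G(k\chi),x]S_\lambda+S_\lambda\gamma(x)[G(\chi),S_\lambda].
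\]
By \eqref{eq:rel}, each term is bounded and continuous in $\chi|_I\in C^2$. Thus $x_\lambda\in\dom\delta_I$. Since $x_\lambda\to x$ strongly, $\dom\delta_I$ is dense.

If $x\in\dom\delta$ and $\chi=1$ near $\bar I$, the middle term is $S_\lambda\delta(x)S_\lambda$, and the other two tend to zero. This proves (2).

For $y\in\dom\delta_I$ we have $[G(\chi),\delta(y)]=[L(\chi^2),y]$ as forms on smooth vectors. For small $t$, the unitary $e^{itL(\chi^2)}$ implements $\alpha_t$ on $\A(I)$. So $y\in\dom\delta^2$ exactly if $\alpha_t(y)$ is $\sigma$-weakly differentiable, and then $\delta^2(y)=-i\frac d{dt}\alpha_t(y)|_{t=0}$.

Since $\delta$ is closed and commutes with $\alpha$, it follows that $\int f(t)\alpha_t(y)\,dt$ lies in the domain of every $\delta^n$, for $f\in C_c^\infty(\R)$. This proves (1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
By Haag duality, $M\cap\B_{r+2}'$ is the dual two-interval algebra of $I_1\cup I_2$. By \cite[Th.~33]{KLM}, each of its elements is a finite sum $\sum_\pi x_\pi T_\pi$ over the sectors. Here $x_\pi\in\B_S(I_1)\vee\B_S(I_2)$, and $T_\pi$ intertwines the identity and $\varrho_1\bar\varrho$. The endomorphism $\varrho_1\simeq\pi$ is localized in $I_1$, and its conjugate $\bar\varrho$ is localized in $I_2$.

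Let $\varrho_2\simeq\pi$ be localized in $I_2$, and let $U$ be a unitary intertwining $\varrho_2$ with $\varrho_1$. Then $T_\pi=UT'$ with $T'\in\B_S(I_2)$. For $x_j\in\B_S(I_j)$,
\[
x_1x_2T_\pi=V_1^*V_2,\qquad V_1=x_1^*,\quad V_2=U\varrho_2(x_2)T' .
\]
In the representation $\varrho_1$ we have $V_j\in\V(I_j')$. Apply Kaplansky's theorem to the $x_\pi$, and Lemma \ref{lem:unif}(b) to $\omega$. The first assertion then follows from Proposition \ref{prop:approx}.

The inclusion $\pi(\B_S(K_a))\subset\pi(\B_S(K_a'))'$ is irreducible of finite index \cite{GL}. Let $E$ be its conditional expectation. The modular groups of $\psi_a$ and $\omega\circ\pi^{-1}\circ E$ agree on the smaller algebra, so their Connes cocycle is scalar. Hence $\psi_a$ is finite, cf.\ \cite{Lon}.

By \eqref{eq:connes}, $V_2\Omega\in\dom\Delta_a^{1/2}$, and by symmetry $V_1\Omega\in\dom\Delta_b^{-1/2}$. We have $\psi(x)=\la V_1\Omega,\pi(x)V_2\Omega\ra$. So \eqref{eq:pair} gives the second assertion, with
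\[
\xi=e^{-2\pi bL_0}\Delta_0^{-1/4}D_{-b}V_1\Omega,\qquad\eta=e^{2\pi aL_0}\Delta_0^{1/4}D_{-a}V_2\Omega .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
First let $\kappa>0$ and write $\tau=\tau(\kappa)$. The diffeomorphism
\[
q(t)=t+\int_t^\infty\frac{\kappa g}{1+\kappa g}
\]
carries the vector field $(1+\kappa g)\partial_t$ to $\partial_t$. It is the identity to the right of $\supp g$, and the translation by $\tau$ to the left. In the coordinate $p$, extend it to an odd diffeomorphism of the circle, and let $U$ implement it.

Write $D_t=e^{itP}$. The operator $P+\kappa\Theta$ is essentially self-adjoint on smooth vectors, so Trotter's formula gives
\[
w_t:=e^{it(P+\kappa\Theta)}e^{-itP}=\lim_n\prod_{k=1}^n\alpha_{kt/n}\big(e^{it\kappa\Theta/n}\big)\in M .
\]
On $M$ we have $\Ad w_t\circ\alpha_t=\Ad(U^*D_tU)$. Since $M$ is a factor, $w_t$ is a character times the Connes cocycle $[D(\omega\circ\Ad U):D\omega]_{-t}$. So for $m\in M$, the function $\omega(mw_t)$ extends boundedly and continuously to the strip. Its value at $t=i$ is $C(\kappa)\,\omega(UmU^*)$, with $C(\kappa)>0$.

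By Lemma \ref{lem:tube}, the Trotter approximants of this function also extend to the strip, with bound $\|m\|$. They converge on the real line, hence in the open strip. At $t=i\sigma$ they equal $\omega(mY_\kappa^{n,\sigma})$. Therefore
\begin{equation}\label{eq:trotter}
\operatorname{Lim}\omega(mY_\kappa^{n,\sigma})=C(\kappa)\,\omega(UmU^*).
\end{equation}
With $m=1$, Vitali's theorem extends $C$ holomorphically to $\Re\kappa>0$.

Take $m=V_1^*V_2x'$, where $x'\in\B_r$ is localized to the right of $\supp g$. The unitary $U$ commutes with $x'$ and is localized in $I_1'$. The unitary $D_{-\tau}U$ is localized in $I_2'$.

The images under $\pi$ of local diffeomorphism unitaries assemble to a representation of the centrally extended diffeomorphism group \cite{Hen}, \cite[Th.~2.2]{Gui}. So $\pi(D_{-\tau}U)=D_{-\tau}\pi(U)$. Since $U^*\Omega=(D_{-\tau}U)^*\Omega$, we obtain
\begin{align*}
\omega(UmU^*)&=\la V_1U^*x'^*\Omega,\,V_2(D_{-\tau}U)^*\Omega\ra\\
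&=\la V_1\Omega,\pi(x')D_\tau V_2\Omega\ra=\la\xi,Z(x')e^{2\pi\tau L_0}\eta\ra .
\end{align*}
The last step is \eqref{eq:pair} for the interval $(a+\tau,b)$.

Now put $x'=\alpha_{z'}(y)\alpha_z(x)$ for small real $z,z'$, and use \eqref{eq:trotter}. The functions $\psi(Y_\kappa^{n,\sigma}\alpha_z(x)\alpha_{z'}(y))$ are uniformly bounded. They are holomorphic in $(\kappa,z,z')$ for $\Re\kappa>0$ and small $|\Re z|$, $|\Re z'|$, because the three factors stay disjoint. By Vitali's theorem, both limits and the resulting formula extend from real values to this domain. Taking $z=is$ and $z'=is'$ proves the lemma.
\end{proof}

\end{document}
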